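\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Brownian Slowdown, Gaussian Correlation under Random Shifts,\\ and Rounding with Convex Side Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Royen's Gaussian correlation inequality says that symmetric convex constraints never work against each other. It fails once the Gaussian is moved off center, and a random walk is off center from its first step on. We show that the inequality survives a \emph{random} translation. If $K,L$ are symmetric convex sets, $\gamma$ is the standard Gaussian measure, and $\xi$ is a centered isotropic Gaussian of any variance, then
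\[
\|\gamma((K\cap L)+\xi)\|_p\ \ge\ \|\gamma(K+\xi)\|_p\,\|\gamma(L+\xi)\|_p\qquad\text{for every real }p .
\]
The case $p=1$ is Royen's theorem. The case $p=0$ says that the expected logarithm of the measure is superadditive under intersection.

The proof slows a Brownian motion down by a matrix that depends on its position. The same slowdown applies to the Sticky Brownian rounding of semidefinite programs. It steers the rounding into any collection of symmetric convex side constraints, and the number of altered variables is controlled by a sum of individual costs, with no union bound.
\end{abstract}

\section{Introduction}

Abbasi-Zadeh, Bansal, Guruganesh, Nikolov, Schwartz and Singh~\cite{ABGNSS} proposed to round a semidefinite program (SDP) by running a correlated Brownian motion in a cube and freezing each coordinate when it reaches the boundary. Two features distinguish their method from the hyperplane rounding of Goemans and Williamson~\cite{GW}. First, the walk can be slowed down according to its position, and a suitable slowdown attains the Goemans--Williamson ratio~\cite{EN}. Second, the walk concentrates, so it approximately respects side constraints. They treat linear constraints, one at a time, and combine them with a union bound.

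For Gaussian vectors there is a sharper way to combine constraints. Let $\gamma$ be the standard Gaussian measure on $\R^n$. Royen~\cite{Royen} proved that $\gamma(K\cap L)\ge\gamma(K)\gamma(L)$ for all symmetric convex $K,L$, settling a conjecture that had been open for decades. His inequality cannot be applied in the middle of a walk, since it is false for translated sets. For example, take $K=\{|y_1|\le1\}$ and $L=\{|y_1+y_2|\le1\}$ in the plane and translate both by $(0,R)$. The intersection has measure at most $e^{-(R-2)^2/2}$, while the product of the two measures is $e^{-(1/4+o(1))R^2}$.

This raises two questions. What remains of Gaussian correlation at the random position of a walk? And can a rounding algorithm make use of it? We answer both by means of a slowdown.

\subsection{Our Results and Techniques.}

Throughout, $g$ is a standard Gaussian vector and $\dist$ is Euclidean distance. For a random variable $Z\ge0$ we write $\|Z\|_p=(\E Z^p)^{1/p}$ for $p\ne0$, and $\|Z\|_0=\exp(\E\log Z)$. If $p<0$ and $\E Z^p=\infty$, then $\|Z\|_p=0$.

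\paragraph{Correlation under Random Shifts.} Our main result extends Royen's inequality to all moments of the translated measure.

\begin{theorem}\label{thm:main}
Let $K_1,\dots,K_m\subseteq\R^n$ be closed symmetric convex sets with non-empty interior, and let $K=\bigcap_jK_j$. Let $\sigma>0$ and $\xi\sim N(0,\sigma^2I)$. Then for every $p\in\R$,
\[
\|\gamma(K+\xi)\|_p\ \ge\ \prod_{j=1}^m\|\gamma(K_j+\xi)\|_p .
\]
In particular, $\E\log\gamma(K+\xi)\ge\sum_j\E\log\gamma(K_j+\xi)$.
\end{theorem}

Equality holds when the sets constrain mutually orthogonal subspaces. For a positive integer $p$ the theorem follows from Royen's, because $\E\,\gamma(K+\xi)^p$ is the probability that $g_1-\xi,\dots,g_p-\xi$ all lie in $K$, for independent copies $g_i$ of $g$. The new cases are the fractional, zero and negative values of $p$. The argument for integers works for a shift with any covariance. The logarithmic inequality is of a different nature, since it does not.

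\begin{proposition}\label{prop:iso}
If $\xi\sim N(0,\Sigma)$ and $\Sigma$ is not a multiple of $I$, then the case $p=0$ of Theorem~\ref{thm:main} fails for some pair of slabs.
\end{proposition}

\paragraph{Extensions.} Symmetry can be dropped if each set is allowed to be recentered.

\begin{theorem}\label{thm:general}
Let $K_1,\dots,K_m\subseteq\R^n$ be non-empty closed convex sets, let $K=\bigcap_jK_j$, and let $\xi\sim N(0,\sigma^2I)$. If $1+p\sigma^2>0$, then
\[
\|\gamma(K+\xi)\|_p\ \ge\ \prod_{j=1}^m\ \inf_{x\in\R^n}\ \exp\Big(\frac{|x|^2}{2(1+p\sigma^2)}\Big)\,\|\gamma(K_j+x+\xi)\|_p .
\]
\end{theorem}

For $p=1$, the infimum is attained at $x=0$ when $K_j$ has barycenter zero under $N(0,(1+\sigma^2)I)$. This case is the inequality of Nakamura and Tsuji~\cite{NT}. Both theorems come from Proposition~\ref{prop:sub}, which also allows any number of successive shifts, each with its own exponent.

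\paragraph{Applications.} Let $x\in[-1,1]^n$, let $W$ be positive semidefinite with unit diagonal, and let $B_t$ be standard Brownian motion. The \emph{Sticky Brownian rounding} of $(x,W)$ is the vector $X\in\{-1,1\}^n$ in which $X_i$ is the first of the values $\pm1$ hit by $x_i+(W^{1/2}B_t)_i$. This has the same law as the output in~\cite{ABGNSS}.

\begin{theorem}\label{thm:round}
Suppose $\|W\|\le\lambda$. Let $T>0$ and $\eta\in(0,1)$, let $K_1,\dots,K_m$ be non-empty closed symmetric convex sets, and put
\[
\Delta=\sum_{j=1}^m\E\,\dist\big(\sqrt{\lambda T}\,g,\,K_j\big)^2 .
\]
Then $X$ can be coupled with a random $Y\in[-1,1]^n$ such that $\E Y=x$, almost surely $Y-x\in\bigcap_jK_j$, and
\[
\E\,|\{i:Y_i\ne X_i\}|\ \le\ \big(\eta+2^{1-T/8}\big)\,n+\Delta/\eta^2 .
\]
\end{theorem}

Thus every guarantee of the rounding carries over to $Y$, up to a change in few variables. For \textsc{Max-Cut}, write $\val(Y)$ for the average of $(1-Y_iY_j)/2$ over the edges.

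\begin{corollary}\label{cor:cut}
Let $\eps\in(0,1)$ and $T=8\log_2(6/\eps)$. Let $a_1,\dots,a_m$ be unit vectors, and let $c_1,\dots,c_m\ge0$ satisfy
\[
\sum_je^{-c_j^2/2}\le\frac{\eps^3n}{27\lambda T}.
\]
Then there is a random $Y\in[-1,1]^n$ with $|\langle a_j,Y-x\rangle|\le c_j\sqrt{\lambda T}$ for all $j$, with at most $\eps n$ fractional coordinates in expectation, and with $\E\val(Y)\ge\E\val(X)-2\eps$ on every regular graph.
\end{corollary}

A union bound needs the sum to be below a constant. Here it may be of order $n/\lambda$, and constraints with $c_j=0$ hold exactly.

\paragraph{Remark.} We fall short of the main algorithmic goals of this area. We do not determine the approximation thresholds of \textsc{Max-SAT}, \textsc{Max-DiCut} or \textsc{Max-Bisection}, and we improve no approximation ratio. The vector $Y$ is also not fully integral.

\subsection{Overview}

\subsubsection{The Slowdown.}
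Consider a martingale $dY_t=\Gamma_t\,dB_t$ that pays $\|I-\Gamma_t\|_F^2/(2\kappa(t))$ per unit of time for slowing down, and pays a convex penalty $\varphi$ at its final position. Its optimal cost $V$ solves
\[
\partial_tV+\tfrac12\tr\big[\nabla^2V\,(I+\kappa\nabla^2V)^{-1}\big]=0 .
\]
The trace is subadditive on positive semidefinite matrices. Consequently, the cost of a sum of penalties is at most the sum of their costs, whatever the price schedule $\kappa$ is.

\subsubsection{Overview of the Analysis for Random Shifts.}
The equation can be solved explicitly when $\kappa$ is piecewise linear. After a Legendre-type transform, an interval on which $\kappa$ has slope $-s$ acts by taking an $L_s$ norm over a Gaussian shift. Slope $-1$ computes a Gaussian measure, and a preceding interval of slope $-p$ takes its $p$-th moment.

\subsubsection{Overview of the Analysis for Rounding.}
We take $\kappa\equiv1$. Freezing coordinates, and replacing $I$ by a smaller covariance, can only decrease the trace above. So the potential of the plain Brownian motion still pays for steering the sticky walk. The total slowdown is small, and most coordinates leave the cube on the same side as before.

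\subsection{Related Work}

\v{S}id\'ak~\cite{Sidak} proved Gaussian correlation for slabs, and Royen~\cite{Royen} proved it in general. Milman~\cite{Milman} derived it from an inverse Brascamp--Lieb inequality of Nakamura and Tsuji, who then treated centered sets~\cite{NT}. Milman, Nakamura and Tsuji~\cite{MNT} proved a stronger form involving Minkowski sums.

The closest work is a recent preprint of Courtade~\cite{Courtade}. He proves the correlation inequality by coupling F\"ollmer martingales. Using Bass martingales instead, he obtains a Wasserstein analogue and a notion of Gaussian codimension. These correspond to our schedules $\kappa(t)=1-t$ and $\kappa\equiv1$. We claim neither case as new, and in particular we attribute the additivity of the cost $\Delta$ to his work. What we add is the treatment of arbitrary schedules, which yields Theorems~\ref{thm:main} and~\ref{thm:general}, and the steering of a sticky walk with arbitrary covariance.

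Expressing entropy as a cost of volatility goes back to Eldan and Mikulincer~\cite{EM}. The nested norms in Section~\ref{sec:pde} are those of the Parisi formula, for which Auffinger and Chen~\cite{AC} gave a representation by controlled drift. The matrix inequality we use is a case of Rotfel'd's trace inequality.

For $W=I$, Corollary~\ref{cor:cut} is a form of the partial coloring lemma of Lovett and Meka~\cite{LM}. Partial colorings in convex bodies were constructed by Rothvoss~\cite{Rothvoss} and by Reis and Rothvoss~\cite{RR}, using the distance from a Gaussian to the body. The conditioning method of Raghavendra and Tan~\cite{RT} is the standard way to reduce the correlations in an SDP solution.

\section{Potential Functions via Partial Differential Equations}\label{sec:pde}

\subsection{Schedules and Nested Norms}

\begin{definition}
A \emph{schedule} is a continuous piecewise linear function $\kappa:[0,H]\to[0,\infty)$ that is positive on $[0,H)$. We write $s(t)=-\kappa'(t)$. A function $\varphi:\R^n\to\R$ is \emph{regular} if it is convex and smooth, and each of its derivatives of order at least one is bounded.
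\end{definition}

Fix a schedule and a regular $\varphi$, and choose $L>0$ with $\nabla^2\varphi\preceq LI$. We define $u=u_\varphi$ backwards in time. Set
\[
u(H,x)=\min_y\Big\{\varphi(y)+\frac{|x-y|^2}{2\kappa(H)}\Big\},
\]
with $u(H,\cdot)=\varphi$ if $\kappa(H)=0$. For $t$ in a piece $[t_0,t_1]$ on which $s$ is constant, set
\begin{equation}\label{eq:u}
u(t,x)=-\log\big\|\exp\big(-u(t_1,x+\sqrt{t_1-t}\,g)\big)\big\|_s .
\end{equation}

\begin{lemma}\label{lem:u}
The function $u$ is smooth on each piece, and each of its space derivatives of order at least one is bounded. Moreover,
\[
\partial_tu+\tfrac12\tr\nabla^2u-\tfrac s2|\nabla u|^2=0,
\qquad
0\preceq\nabla^2u(t,\cdot)\preceq\frac{I}{\kappa(t)+1/L}.
\]
\end{lemma}

The proof is routine and appears in the appendix.

\subsection{The Value Function}

By Lemma~\ref{lem:u}, the function $|x|^2/2-\kappa(t)u(t,x)$ is strongly convex, uniformly in $t$. Its gradient
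\[
x\mapsto y=x-\kappa(t)\nabla u(t,x)
\]
is therefore a diffeomorphism of $\R^n$, and the derivatives of its inverse are bounded. With $x$ and $y$ related in this way, define
\[
V_\varphi(t,y)=u(t,x)-\tfrac12\kappa(t)\,|\nabla u(t,x)|^2 .
\]
For $\Lambda\succeq0$, let $h_\kappa(\Lambda)=\tr[\Lambda(I+\kappa\Lambda)^{-1}]$.

\begin{lemma}\label{lem:V}
The function $V=V_\varphi$ is continuous, smooth on each piece, and regular in $y$ with bounds uniform in $t$. It satisfies
\begin{equation}\label{eq:V}
\partial_tV+\tfrac12h_{\kappa(t)}(\nabla^2V)=0,\qquad V(H,\cdot)=\varphi .
\end{equation}
Furthermore,
\begin{equation}\label{eq:V0}
V(0,0)=\max_x\Big\{u(0,x)-\frac{|x|^2}{2\kappa(0)}\Big\},
\end{equation}
and if $\varphi$ is even, then $V(0,0)=u(0,0)$.
\end{lemma}

\begin{proof}
Write $q=\nabla u(t,x)$. Since $dy=dx+sq\,dt-\kappa\,dq$, we have
\[
dV=\partial_tu\,dt+q\cdot dx+\tfrac s2|q|^2dt-\kappa\,q\cdot dq
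=\big(\partial_tu-\tfrac s2|q|^2\big)dt+q\cdot dy .
\]
Hence $\nabla V(t,y)=q$, and Lemma~\ref{lem:u} gives $\partial_tV=-\frac12\tr\nabla^2u$. Differentiating the gradient once more,
\[
\Lambda:=\nabla^2V=\nabla^2u\,(I-\kappa\nabla^2u)^{-1}\succeq0,
\qquad\text{so}\qquad
\nabla^2u=\Lambda(I+\kappa\Lambda)^{-1}.
\]
This proves the differential equation. The bounds on derivatives follow from those for $u$ and for the inverse map.

At time $H$, the minimizer $y$ in the definition of $u(H,x)$ satisfies $\nabla\varphi(y)=q$ and $x=y+\kappa(H)q$. So $V(H,y)=\varphi(y)$.

The function maximized in~\eqref{eq:V0} is strongly concave. Its stationary point is the $x$ that corresponds to $y=0$, and its value there is $V(0,0)$. If $\varphi$ is even, then so is $u$, and this point is $x=0$.
\end{proof}

\section{Gaussian Correlation via Brownian Slowdown}

\subsection{Subadditivity of the Value Function}

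\begin{lemma}\label{lem:matrix}
Let $\kappa>0$ and $\Lambda,\Lambda'\succeq0$.
\begin{enumerate}
\item For symmetric $\Gamma$ we have $\tr(\Gamma\Lambda\Gamma)+\|I-\Gamma\|_F^2/\kappa\ge h_\kappa(\Lambda)$, with equality at $\Gamma=(I+\kappa\Lambda)^{-1}$.
\item $h_\kappa(\Lambda+\Lambda')\le h_\kappa(\Lambda)+h_\kappa(\Lambda')$.
\item If $\|D\|\le1$, then $h_\kappa(D^\top\Lambda D)\le h_\kappa(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_0=(I+\kappa\Lambda)^{-1}$. The two sides of the first claim differ by
\[
\tr[(\Gamma-\Gamma_0)(\Lambda+I/\kappa)(\Gamma-\Gamma_0)]\ge0 .
\]
Inversion reverses the semidefinite order, so $\tr[\Lambda(I+\kappa\Lambda+\kappa\Lambda')^{-1}]\le h_\kappa(\Lambda)$. Adding the same bound for $\Lambda'$ gives the second claim. For the third, $D^\top\Lambda D$ has the same eigenvalues as $\Lambda^{1/2}DD^\top\Lambda^{1/2}\preceq\Lambda$, and $z/(1+\kappa z)$ is increasing.
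\end{proof}

\begin{proposition}\label{prop:sub}
For every schedule, all regular $\varphi_1,\dots,\varphi_m$, and all $y\in\R^n$,
\[
V_{\varphi_1+\dots+\varphi_m}(0,y)\le\sum_{j=1}^mV_{\varphi_j}(0,y).
\]
\end{proposition}

\begin{proof}
Let $U=\sum_jV_{\varphi_j}$ and $V=V_{\varphi_1+\dots+\varphi_m}$. Define the slowdown
\[
\Gamma(t,z)=\big(I+\kappa(t)\nabla^2U(t,z)\big)^{-1}.
\]
It is bounded and uniformly Lipschitz in $z$, so $dY_t=\Gamma(t,Y_t)\,dB_t$ has a solution with $Y_0=y$.

We apply It\^o's formula to $U$ and $V$. Their gradients are bounded, so the stochastic integrals have mean zero. By~\eqref{eq:V} and the first two parts of Lemma~\ref{lem:matrix}, the drift of $U(t,Y_t)$ is
\[
-\tfrac12\sum_jh_\kappa(\nabla^2V_{\varphi_j})+\tfrac12\tr(\Gamma\,\nabla^2U\,\Gamma)
\ \le\ -\tfrac12h_\kappa(\nabla^2U)+\tfrac12\tr(\Gamma\,\nabla^2U\,\Gamma)
\ =\ -\frac{\|I-\Gamma\|_F^2}{2\kappa}.
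\]
By the first part, the drift of $V(t,Y_t)$ is
\[
-\tfrac12h_\kappa(\nabla^2V)+\tfrac12\tr(\Gamma\,\nabla^2V\,\Gamma)\ \ge\ -\frac{\|I-\Gamma\|_F^2}{2\kappa}.
\]
Thus $(U-V)(t,Y_t)$ is a supermartingale. It vanishes at time $H$, so $U(0,y)\ge V(0,y)$.
\end{proof}

\subsection{From Regular Functions to Convex Sets}

For a non-empty closed convex set $C$ and $M\ge1$, let $\varphi_{C,M}$ be the convolution of $M\dist(\cdot,C)$ with a smooth even probability density supported in the ball of radius $M^{-2}$. This function is regular, and it is even if $C$ is symmetric. By Jensen's inequality and the Lipschitz bound,
\begin{equation}\label{eq:approx}
M\dist(\cdot,C)\ \le\ \varphi_{C,M}\ \le\ M\dist(\cdot,C)+1/M .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Assume first that $1+p\sigma^2>0$. Take $H=\sigma^2+1$ and $\kappa(H)=0$, with $s=p$ on $[0,\sigma^2]$ and $s=1$ on $[\sigma^2,H]$. Then $\kappa(0)=1+p\sigma^2>0$, so this is a schedule. By~\eqref{eq:u},
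\[
u_\varphi(0,x)=-\log\big\|\E_g\,e^{-\varphi(x+\xi+g)}\big\|_p ,
\]
where the norm is taken over $\xi$. Let $\varphi_j=\varphi_{K_j,M}$ and $\varphi=\sum_j\varphi_j$. By~\eqref{eq:V0} and Proposition~\ref{prop:sub},
\begin{equation}\label{eq:chain}
u_\varphi(0,0)\le V_\varphi(0,0)\le\sum_jV_{\varphi_j}(0,0).
\end{equation}

On the left, $e^{-\varphi}\le\exp(-M\sum_j\dist(\cdot,K_j))$, which decreases to $\mathbf 1_K$ as $M\to\infty$. We use dominated convergence for $p>0$ and monotone convergence for $p\le0$. Since $\xi$ and $-\xi$ have the same law,
\[
\liminf_{M\to\infty}u_\varphi(0,0)\ge-\log\|\gamma(K+\xi)\|_p .
\]

On the right, $e^{-\varphi_j}\ge e^{-1/M}\mathbf 1_{K_j}$, and therefore
\[
u_{\varphi_j}(0,x)\le-\log\|\gamma(K_j-x+\xi)\|_p+1/M .
\]
Inserting this in~\eqref{eq:V0} and~\eqref{eq:chain} proves Theorem~\ref{thm:general}. If $K_j$ is symmetric, then $V_{\varphi_j}(0,0)=u_{\varphi_j}(0,0)$ by Lemma~\ref{lem:V}. This proves Theorem~\ref{thm:main} for $p>-1/\sigma^2$.

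The case $p=-1/\sigma^2$ follows by monotone convergence as $p$ decreases, because all the measures are at most $1$. Finally, let $p<-1/\sigma^2$. If every $K_j$ is $\R^n$, there is nothing to prove. Otherwise some $K_j$ lies in a slab $\{|\langle v,y\rangle|\le a\}$ with $|v|=1$, and
\[
\gamma(K_j+\xi)\le\exp\big(-\tfrac12(|\langle v,\xi\rangle|-a)_+^2\big).
\]
The $p$-th moment is then infinite, so the right side of the theorem is zero.
\end{proof}

\section{Sticky Brownian Rounding with Convex Side Constraints}

\subsection{Rounding Algorithm}

Let $A=(W/\lambda)^{1/2}$ and $H=\lambda T$, so that $\|A\|\le1$. After a time change, $X_i$ is the first of the values $\pm1$ hit by the $i$-th coordinate of $\beta_t=x+AB_t$.

Use the schedule $\kappa\equiv1$ on $[0,H]$. Let $\varphi_j=\varphi_{K_j,M}$, $\varphi=\sum_j\varphi_j$ and $V=V_\varphi$. By~\eqref{eq:approx}, $u_{\varphi_j}(H,\cdot)\le\frac12\dist(\cdot,K_j)^2+1/M$. Since $s=0$, Lemma~\ref{lem:V} and Proposition~\ref{prop:sub} give
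\begin{equation}\label{eq:budget}
V(0,0)\le\sum_j\E\,u_{\varphi_j}(H,\sqrt H\,g)\le\frac\Delta2+\frac mM .
\end{equation}

Start at $Y_0=x$. Let $P_t$ be the projection onto the coordinates with $|(Y_t)_i|<1$, and put
\[
D_t=P_tA,\qquad
\Lambda_t=\nabla^2V(t,Y_t-x),\qquad
\Gamma_t=(I+D_t^\top\Lambda_tD_t)^{-1},\qquad
dY_t=D_t\Gamma_t\,dB_t .
\]
The projection changes at most $n$ times. Between changes, the coefficients are bounded and Lipschitz. Hence $Y_t$ is a well-defined martingale in $[-1,1]^n$, driven by the same Brownian motion as $\beta_t$.

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:cost}
$\E\,\varphi(Y_H-x)+\frac12\E\int_0^H\|I-\Gamma_t\|_F^2\,dt\le V(0,0)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:V} and the first part of Lemma~\ref{lem:matrix}, the drift of $V(t,Y_t-x)$ is
\[
-\tfrac12h_1(\Lambda_t)+\tfrac12h_1(D_t^\top\Lambda_tD_t)-\tfrac12\|I-\Gamma_t\|_F^2 .
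\]
By the third part, the first two terms have a non-positive sum. Now integrate and take expectations.
\end{proof}

\begin{lemma}\label{lem:couple}
$\E\,|\{i:(Y_H)_i\ne X_i\}|\le(\eta+2^{1-T/8})n+2V(0,0)/\eta^2$.
\end{lemma}

\begin{proof}
Let the frozen coordinates continue with the unmodified noise. That is, define
\[
N_t=x+\int_0^t\big(D_r\Gamma_r+(I-P_r)A\big)\,dB_r .
\]
Each coordinate of $Y$ is the corresponding coordinate of $N$, stopped on hitting $\pm1$. Also $N_t-\beta_t=\int_0^tD_r(\Gamma_r-I)\,dB_r$. Since $\varphi\ge0$, Lemma~\ref{lem:cost} gives
\[
\sum_ie_i\le2V(0,0),\qquad\text{where }e_i=\E\,(N_H-\beta_H)_i^2 .
\]

Fix $i$, and write $b_t=(\beta_t)_i$. This is a Brownian motion with variance $1/\lambda$ per unit of time. Let $\tau$ be the first time that $|b_t|\ge1-\eta$, and assume by symmetry that $b_\tau>0$. Consider three events.
\begin{enumerate}
\item $|(N_t)_i-b_t|<\eta$ for all $t\le H$. By Doob's inequality, this fails with probability at most $e_i/\eta^2$.
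\item After time $\tau$, the process $b$ reaches $1+\eta$ before $-1+\eta$. By optional stopping, this fails with probability at most $\eta$.
\item The process $b$ leaves $(-2,2)$ by time $H$. From any starting point, the mean exit time is at most $4\lambda$. Applying Markov's inequality to consecutive periods of length $8\lambda$, this fails with probability at most $2^{-\lfloor T/8\rfloor}\le2^{1-T/8}$.
\end{enumerate}
If all three occur, then $b$ reaches $1+\eta$ by time $H$, and stays above $-1+\eta$ until then. So both $b$ and $(N_t)_i$ hit $1$ before $-1$ and by time $H$. Hence $(Y_H)_i=X_i$. Summing the failure probabilities over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $M\to\infty$. The laws of $(X,Y_H)$ live on a compact set, so a subsequence converges weakly to the law of some pair $(X,Y)$. The law of $X$ is unchanged, and $\E Y=x$.

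By~\eqref{eq:approx}, \eqref{eq:budget} and Lemma~\ref{lem:cost}, we have $\sum_j\E\dist(Y_H-x,K_j)\to0$. So $Y-x\in\bigcap_jK_j$ almost surely. The number of coordinates in which two vectors differ is lower semicontinuous. The bound of Lemma~\ref{lem:couple}, combined with~\eqref{eq:budget}, therefore passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
Take $K_j=\{y:|\langle a_j,y\rangle|\le c_j\sqrt{\lambda T}\}$. A standard normal variable $z$ satisfies $\E(|z|-c)_+^2\le e^{-c^2/2}$ for $c\ge0$, so $\Delta\le\eps^3n/27$. With $\eta=\eps/3$, Theorem~\ref{thm:round} changes at most $\eps n$ coordinates in expectation. On a regular graph, each changed coordinate alters $\val$ by at most $2/n$.
\end{proof}

\paragraph{Remark.} An algorithm need not compute $V$ in order to benefit from Theorem~\ref{thm:round}. It can sample $X$ and then minimize $\|Y-X\|_1$ over $[-1,1]^n\cap(x+\bigcap_jK_j)$. This is a convex program, and its expected optimum is at most twice the bound in the theorem.

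\begin{thebibliography}{99}
\bibitem{ABGNSS} S. Abbasi-Zadeh, N. Bansal, G. Guruganesh, A. Nikolov, R. Schwartz and M. Singh. Sticky Brownian rounding and its applications to constraint satisfaction problems. arXiv:1812.07769, 2018.
\bibitem{AC} A. Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.}, 2015.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.}, 1976.
\bibitem{Courtade} T. Courtade. Convex-order minorants and Gaussian correlation inequalities. arXiv:2612.29273, 2026.
\bibitem{EM} R. Eldan and D. Mikulincer. Stability of the Shannon--Stam inequality via the F\"ollmer process. \emph{Probab. Theory Related Fields}, 2020.
\bibitem{EN} R. Eldan and A. Naor. Krivine diffusions attain the Goemans--Williamson approximation ratio. Preprint, 2019.
\bibitem{GW} M. Goemans and D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 1995.
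\bibitem{LM} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 2015.
\bibitem{Milman} E. Milman. Gaussian correlation via inverse Brascamp--Lieb. arXiv:2501.11018, 2025.
\bibitem{MNT} E. Milman, S. Nakamura and H. Tsuji. The Gaussian conjugate Rogers--Shephard inequality. arXiv:2602.07981, 2026.
\bibitem{NT} S. Nakamura and H. Tsuji. The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337, 2025.
\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{RR} V. Reis and T. Rothvoss. Vector balancing in Lebesgue spaces. arXiv:2007.05634, 2020.
\bibitem{Rothvoss} T. Rothvoss. Constructive discrepancy minimization for convex sets. arXiv:1404.0339, 2014.
\bibitem{Royen} T. Royen. A simple proof of the Gaussian correlation conjecture extended to multivariate gamma distributions. \emph{Far East J. Theor. Stat.}, 2014.
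\bibitem{Sidak} Z. \v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 1967.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
We use the following fact. If a probability density on $\R^n$ is proportional to $e^{-\Psi}$, where $aI\preceq\nabla^2\Psi\preceq bI$ and $a>0$, then its covariance satisfies
\begin{equation}\label{eq:BL}
I/b\preceq\Cov\preceq I/a .
\end{equation}
The upper bound is the Brascamp--Lieb variance inequality~\cite{BL}, and the lower bound is the Cram\'er--Rao inequality.

Consider first time $H$. The map $y\mapsto x=y+\kappa(H)\nabla\varphi(y)$ is a diffeomorphism whose inverse has bounded derivatives, and $\nabla u(H,x)=\nabla\varphi(y)$. So $u(H,\cdot)$ is regular, and
\[
\nabla^2u(H,x)=\nabla^2\varphi\,(I+\kappa(H)\nabla^2\varphi)^{-1}\preceq\frac{I}{\kappa(H)+1/L}.
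\]

We proceed backwards over the pieces. Suppose that $u_1=u(t_1,\cdot)$ is regular, with $\nabla^2u_1\preceq I/c_1$ for $c_1=\kappa(t_1)+1/L$. Let
\[
\delta=t_1-t>0,\qquad c=c_1+s\delta=\kappa(t)+1/L>0 .
\]
If $s=0$, then $u(t,\cdot)$ is a Gaussian average of $u_1$, and all the claims are immediate.

If $s\ne0$, then $e^{-su}$ solves the backward heat equation, which gives the stated equation for $u$. Let $\mu$ be the probability measure with density proportional to $e^{-\Psi}$, where
\[
\Psi(z)=\frac{|z-x|^2}{2\delta}+su_1(z).
\]
Differentiating under the expectation in~\eqref{eq:u} expresses each space derivative of $u$ as a polynomial in $\mu$-averages of products of derivatives of $u_1$. These are bounded. Differentiating the Gaussian density instead gives
\[
\nabla^2u(t,x)=\frac1{s\delta}\Big(I-\frac{\Cov_\mu}{\delta}\Big).
\]
The matrix $\nabla^2\Psi$ lies between the positive matrices $I/\delta$ and $cI/(\delta c_1)$, in an order that depends on the sign of $s$. By~\eqref{eq:BL}, $\Cov_\mu$ lies between $\delta I$ and $(\delta c_1/c)I$. For either sign of $s$, it follows that
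\[
0\preceq\nabla^2u\preceq\frac{1-c_1/c}{s\delta}\,I=\frac Ic .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Choose an orthonormal basis in which $\Sigma_{12}\ne0$. For $|\eps|<1$, let $w=\eps e_1+\sqrt{1-\eps^2}\,e_2$, and consider the slabs
\[
K_1=\{|y_1|\le a\},\qquad K_2=\{|\langle w,y\rangle|\le a\}.
\]
Their intersection is a cylinder over a parallelogram of area $4a^2/\sqrt{1-\eps^2}$. As $a\to0$, dominated convergence gives
\begin{align*}
\E\log\gamma(K_1+\xi)+\E\log\gamma(K_2+\xi)&=\log\frac{4a^2}{2\pi}-\frac{\Sigma_{11}+w^\top\Sigma w}{2}+o(1),\\
\E\log\gamma((K_1\cap K_2)+\xi)&=\log\frac{4a^2}{2\pi\sqrt{1-\eps^2}}-\frac{\Sigma_{11}+\Sigma_{22}}{2}+o(1).
\end{align*}
The second quantity minus the first tends to $\eps\Sigma_{12}+O(\eps^2)$. This is negative for small $\eps$ of the appropriate sign.
\end{proof}

\end{document}
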